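# Weak and strong disorder for the minimal spanning sphere

Claude

*Autonomous unpublished manuscript*

**Abstract.** Give each of the $\binom n3$ triangles on $n$ vertices an independent weight, uniform on $[0,1]$, and let $M_n$ be the least total weight of a triangulated 2-sphere that uses every vertex. This is the two-dimensional version of the mean-field travelling salesman problem, and $M_n$ is known to be of order $\sqrt n$. With $\gamma=256/27$, we prove that $\sqrt{e\gamma n}\,M_n-2n-\frac32\log n$ has an explicit limit law of Gumbel type. We also prove that the optimal sphere is asymptotically uniform in total variation, so that its scaling limit is the Brownian sphere. The proof applies the Stein–Chen method to the number of light spheres that no local move improves. It covers every $\ell^\beta$ cost with $1\le\beta\le\infty$. For $\beta=\infty$ it gives the critical window, and the limiting probability inside it, for a spanning sphere in the Linial–Meshulam complex.

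## 1. Introduction

Many models of disordered systems ask for the cheapest member of a large family of structures whose parts carry independent random weights. On the complete graph, the standard examples are paths, spanning trees and Hamilton cycles. One wants to know the optimal cost, its fluctuations, and the shape of the optimizer. For spanning structures these questions are usually hard, because the candidates overlap heavily.

A Hamilton cycle is a triangulated circle through all vertices. We study the same object one dimension higher. A *sphere* will mean a set $S$ of triples of $[n]=\{1,\dots,n\}$, called faces, which generates a simplicial complex that is homeomorphic to the 2-sphere and contains all $n$ vertices. Every sphere has $3n-6$ edges and
$$m=2n-4$$
faces. Give the triples $\sigma$ independent weights $U_\sigma$, uniform on $[0,1]$. For $\beta\in[1,\infty]$, the *cost* of a set $F$ of triples is
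$$\|F\|=\Big(\sum_{\sigma\in F}U_\sigma^\beta\Big)^{1/\beta}\quad(\beta<\infty),\qquad \|F\|=\max_{\sigma\in F}U_\sigma\quad(\beta=\infty).$$
The parameter $\beta$ connects two models.

(a) *Weak disorder.* For $\beta=1$ the weights add up, and we obtain the two-dimensional travelling salesman problem of Georgakopoulos, Haslegrave and Larsson Danielsson [9].

(b) *Strong disorder.* For $\beta=\infty$ only the heaviest face counts. The triples of weight at most $p$ form the Linial–Meshulam complex $Y_2(n,p)$ of [10], so the optimal cost is the value of $p$ at which this complex first contains a spanning sphere.

We are interested in two objects.

(i) *The minimal cost* $M_n(\beta)=\min_S\|S\|$.

(ii) *The optimal sphere* $S_n(\beta)$ that attains it. For $\beta=\infty$, ties are broken by the second heaviest face, then by the third, and so on.

*Aim of this paper.* Luria and Tessler [12] proved that $\sqrt{e/(\gamma n)}$, with $\gamma=256/27$, is the sharp threshold for a spanning sphere in $Y_2(n,p)$. In [9] it is shown that $M_n(1)$ is concentrated and of order $\sqrt n$, and $S_n(1)$ is proposed as a model of random geometry, to be compared with the uniform triangulation. As far as we know, the leading constant of $M_n(1)$, the fluctuations in both models, and the law of the optimal sphere have remained open. We determine all of them. Our starting point is the Poisson approximation that Bhamidi, van der Hofstad and Hooghiemstra [6] used for shortest paths of bounded length.

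An event holds *with high probability* (w.h.p.) if its probability tends to 1 as $n\to\infty$, and $o_{\mathbb P}(1)$ denotes a quantity tending to 0 in probability. We write $A\asymp B$ when $A/B$ is bounded away from $0$ and $\infty$. For real $x\ge0$ we put $x!=\Gamma(x+1)$ and $\binom{2x}{x}=(2x)!/(x!)^2$, and we use the convention $0^0=1$.

## 2. Results

Let $N_n$ be the number of spheres. Put $q=1/\beta\in[0,1]$ and
$$\operatorname{vol}_r(z)=\frac{(z\cdot q!)^r}{(qr)!},$$
which is the volume of $\{x\in[0,\infty)^r:\|x\|_\beta\le z\}$. Define
$$\theta_\beta=\exp\left(-\frac98\binom{4q}{2q}\frac{e^{1-2q}}{\gamma}-2\binom{8q}{4q}\frac{e^{2-4q}}{\gamma^3}\right).\tag{2.1}$$
In particular,
$$\theta_1=\exp\Big(-\frac{27}{4e\gamma}-\frac{140}{e^2\gamma^3}\Big)\approx0.753,\qquad \theta_\infty=\exp\Big(-\frac{9e}{8\gamma}-\frac{2e^2}{\gamma^3}\Big)\approx0.712 .$$

**Theorem 2.1 (Minimal weight).** *For every $t\in\mathbb R$,*
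$$\mathbb P\Big(\sqrt{e\gamma n}\,M_n(1)-2n-\tfrac32\log n>t\Big)\to\exp\Big(-\frac{\theta_1\,e^{t+2}}{128\sqrt{3\pi}}\Big).$$
*In particular, $M_n(1)/\sqrt n\to 3\sqrt3/(8\sqrt e)\approx0.394$ in probability.*

The fluctuations are thus of order $n^{-1/2}$, which is the typical weight of a single face of the optimal sphere.

**Theorem 2.2 (Critical window).** *Fix $t\in\mathbb R$ and let $p^2=\frac{e}{\gamma n}\big(1+\frac{\log n+t}{n}\big)$. Then*
$$\mathbb P\big(Y_2(n,p)\text{ contains a spanning sphere}\big)\to1-\exp\Big(-\frac{\theta_\infty\,e^{t-2}}{64\sqrt3}\Big).$$

Both theorems are special cases of part (a) of the next result.

**Theorem 2.3 (Cost and shape for every $\beta$).** *Fix $\beta\in[1,\infty]$. As $n\to\infty$:*

*(a) $\theta_\beta\,N_n\operatorname{vol}_m(M_n(\beta))$ converges in distribution to an exponential variable with mean 1;*

*(b) the total variation distance between $S_n(\beta)$ and a uniformly chosen sphere tends to 0.*

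The following picture explains the statement. If the costs of different spheres were independent, part (a) would hold with $\theta_\beta$ replaced by 1. They are not independent, but only two kinds of dependence survive in the limit. A light sphere can sometimes be improved by flipping an edge, or by moving a vertex of degree three into another face. Light spheres therefore come in small clumps. The constant $\theta_\beta$ is the probability that a light sphere is the best of its clump, and the two terms in (2.1) correspond to the two moves.

By part (b), limit theorems for uniform simple triangulations transfer to the optimal sphere. Those of Angel and Schramm [3] and of Addario-Berry and Albenque [1] give the following.

**Corollary 2.4 (Geometry of the optimal sphere).** *Rooted at a uniform oriented edge, $S_n(\beta)$ converges locally in distribution to the uniform infinite simple planar triangulation. Its vertex set, with the graph distance multiplied by $(3/(4n))^{1/4}$, converges in distribution to the Brownian sphere in the Gromov–Hausdorff topology.*

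*Organization of the paper.* Section 3 relates the results and the method to earlier work. Section 4 contains the proofs.

## 3. Discussion

(a) *The travelling salesman.* On the complete graph with uniform weights, the length of the optimal tour converges to $2.0415\ldots$, by a theorem of Wästlund [14]. The first-moment bound for that problem is only 1. For spheres, Theorem 2.3(a) shows that the first moment locates the optimum to within the scale of its fluctuations. The difference is already visible in the smallest overlaps. Two independent uniform tours have about two common edges, and each makes joint lightness more likely by a factor of order $n$. Two uniform spheres have about $24/n$ common faces on average, and each contributes a factor of order only $\sqrt n$.

(b) *Spanning spheres.* The sharp threshold of [12] was obtained by a second-moment argument. Theorem 2.2 refines it to a window of relative width $1/n$. Our proof does not use the results of [9] or [12].

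(c) *Minimal discs.* Luria and Peled [11] found the threshold at which every 3-cycle bounds a disc in $Y_2(n,p)$. Benjamini, Lubetzky and Peled [5] studied the lightest disc bounded by a fixed 3-cycle. They proved tightness of its recentred and rescaled weight, and Poisson and Gumbel limits for a restricted class of discs. Their optimal discs have only $O(\log n)$ vertices. Both papers bound the number of completions of a partial triangulation by retriangulating the given part, and Lemma 4.8 builds on that device.

(d) *Proof techniques.* The scheme of [6] is to tune the weight so that the expected number of light candidates is constant, and then to apply the Stein–Chen method. Overlapping pairs are controlled there by a joint lower-tail estimate whose exponent has the right sign by convexity. We follow this scheme, and Lemma 4.2 is our version of the convexity step.

Two further difficulties arise here. First, the candidates have linear size, so overlaps of every size and shape must be counted with the exact exponential rate. Second, light spheres occur in clumps, and we count one representative of each. Such declumping is a classical idea [2]. The work lies in proving that two moves account for all the clumps (Lemma 4.9), and that being a representative is asymptotically independent of the rest of the environment (Proposition 4.4).

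(e) *Limits of the method.* The convexity in Lemma 4.2 uses $\beta\ge1$. We make no claim for $\beta<1$ or for spheres of higher dimension.

## 4. Proofs

Section 4.1 defines the local moves and counts them in a uniform sphere. Section 4.2 estimates the probability that one or two given spheres are light. In Section 4.3 we plant a light sphere in the environment, state two propositions about it, and deduce the theorems. The first proposition is proved in Section 4.4. The second rests on the overlap estimate of Section 4.5 and is proved in Section 4.6.

We fix $\beta\in[1,\infty]$ and $\lambda>0$, write $\theta=\theta_\beta$, and take $n$ large. Constants $C$ may depend on $\beta$ and $\lambda$ and may change from line to line. We put
$$\Delta=(\log n)^2,\qquad \tau=n^{-1/2}(\log n)^2 .$$

### 4.1. Uniform spheres and local moves

A *flag* is a face together with an ordering of its vertices. Every edge of a triangulated 2-sphere lies in exactly two faces, which gives the following *rigidity* property. If a set of triangles is connected through shared edges, then an embedding of it in a triangulated 2-sphere is determined by the image of one flag.

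Let $t_k$ be the number of simplicial triangulations of a fixed triangle with $k$ unlabelled interior vertices. For $k\ge1$, this is also the number of isomorphism classes of triangulated 2-spheres with $k+3$ vertices and a distinguished flag. Tutte's enumeration [13] (see also [5, Section 2]) gives
$$t_k=\frac{2(4k+1)!}{(k+1)!\,(3k+2)!}\sim\frac1{16}\sqrt{\frac3{2\pi}}\,k^{-5/2}\gamma^{k+1},\qquad\sum_{k\ge0}t_k\gamma^{-k}=\frac{32}{27}.\tag{4.1}$$
A sphere has $6m$ flags, so
$$N_n=\frac{n!\,t_{n-3}}{6m}\sim\frac1{64\sqrt3\,n}\Big(\frac{\gamma(n-2)}e\Big)^{n-2}.\tag{4.2}$$

A *move* of a sphere $S$ replaces a set $O\subset S$ of old faces by a set $F$ of new faces, disjoint from $S$, in one of two ways.

- *Flip.* Here $O=\{vwx,vwy\}$, where $xy$ is not an edge of $S$, and $F=\{vxy,wxy\}$.
- *Relocation.* Let $v$ have degree three and neighbours $x_1,x_2,x_3$, and let $y_1y_2y_3$ be a face containing none of these four vertices. Then
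$$O=\{vx_1x_2,\,vx_2x_3,\,vx_3x_1,\,y_1y_2y_3\},\qquad F=\{x_1x_2x_3,\,vy_1y_2,\,vy_2y_3,\,vy_3y_1\}.$$

In both cases the result is a sphere. A move is *improving* if $\|F\|<\|O\|$, and $S$ is *locally optimal* if it has no improving move. The optimal sphere is locally optimal; for $\beta=\infty$ this follows from the tie-breaking rule. We call $S$ *tame* if all its vertex degrees are at most $\Delta$.

**Lemma 4.1 (Moves of a uniform sphere).** *A uniformly chosen sphere is w.h.p. tame. It has $(9/4+o_{\mathbb P}(1))n$ flips and $(4/\gamma+o_{\mathbb P}(1))n^2$ relocations.*

*Proof.* Gao and Wormald [8] proved that the maximal degree of a uniform rooted simple triangulation is w.h.p. $O(\log n)$. This gives tameness. The two counts go back to [7, 8], and we include a short derivation.

Let $P$ be a triangulation of a triangle with $k\ge1$ interior vertices. Deleting the interior of $P$ shows that there are $n!\,t_{n-3-k}$ pairs consisting of a sphere and an embedding of $P$ in it. In the same way, there are $n!\,t_{n-3-2k}\cdot6(m-4k-1)$ triples consisting of a sphere and two embeddings without a common face. By rigidity, each sphere has only $O(n)$ pairs of embeddings with a common face. By (4.1), (4.2) and Chebyshev's inequality, the number of embeddings of $P$ in a uniform sphere is therefore
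$$(12\gamma^{-k}+o_{\mathbb P}(1))\,n.\tag{4.3}$$
Taking $k=1$ gives $(2/\gamma+o_{\mathbb P}(1))n$ vertices of degree three. In a tame sphere each of them has $m-O(\Delta)$ relocations.

An edge that cannot be flipped gives four quadruples $(v,w,x,y)$ for which $vwx,vwy$ are faces and $xy$ is an edge. The triangles $vxy$ and $wxy$ then enclose $i$ and $n-4-i$ vertices, for some $i$. The expected number of quadruples with a given $i$ is $6m\,t_it_{n-4-i}/t_{n-3}$. Hence those with $\min(i,n-4-i)>K$ contribute $O(nK^{-3/2})$ in expectation.

For fixed $i$, the number of quadruples is a sum of $t_i$ counts of the form (4.3) with $k=i+1$, and the same holds with $v$ and $w$ exchanged. The total number of quadruples, divided by $n$, thus tends in probability to $24\sum_it_i\gamma^{-i-1}=3$. So $(3/4+o_{\mathbb P}(1))n$ of the $3n-6$ edges cannot be flipped. ∎

### 4.2. Lower tails for one and two spheres

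Define $z=z_n$ by
$$N_n\operatorname{vol}_m(z)=\lambda,$$
and call a sphere *light* if its cost is at most $z$. Put $\zeta=z\cdot q!$ and
$$\rho_f=\binom{2qf}{qf}\frac{\zeta^f\,(qm)!}{(qm+qf)!},\qquad1\le f\le m.$$

**Lemma 4.2 (Two light spheres).** *If $|S'\setminus S|=f\ge1$, then*
$$\mathbb P(S\text{ and }S'\text{ are light})\le\operatorname{vol}_m(z)\,\rho_f.\tag{4.4}$$
*Uniformly in $1\le f\le m$,*
$$\rho_f\le(C/\sqrt n)^f,\qquad (f/2)!\,\gamma^{f/2}\rho_f\le Cn^{3/2}e^{-\min(f,\,m-f)/6}.\tag{4.5}$$
*Moreover,*
$$\zeta\,(qm)^{-q}\sim\big(e^{1-2q}/(\gamma n)\big)^{1/2}.\tag{4.6}$$

*Proof.* The probability in (4.4) is at most the volume of the corresponding subset of $[0,\infty)^{m+f}$. This volume clearly equals $\operatorname{vol}_m(z)\rho_f$ if $q=0$ or $f=m$. Otherwise, let $j=m-f$ and integrate over the sum $x$ of the $\beta$th powers of the $j$ common weights. The volume is
$$\int_0^{z^\beta}\frac{(q!)^jx^{qj-1}}{\Gamma(qj)}\left(\frac{(q!)^f(z^\beta-x)^{qf}}{(qf)!}\right)^2dx=\binom{2qf}{qf}\frac{\zeta^{m+f}}{(qm+qf)!},$$
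which proves (4.4).

Put $\alpha=f/m$, and define $\kappa$ by $\zeta(qm/e)^{-q}=\kappa\,(2e/(\gamma m))^{1/2}$. Stirling's formula, in the form $x!\asymp\sqrt{1+x}\,(x/e)^x$ for $x\ge0$, gives
$$\rho_f\asymp\frac{4^{qf}(1+\alpha)^{-q(m+f)}}{\sqrt{1+qf}}\,\kappa^f\Big(\frac{2e}{\gamma m}\Big)^{f/2}.\tag{4.7}$$
Hence
$$\Phi(f):=(f/2)!\,\gamma^{f/2}\rho_f\asymp\sqrt{\frac f{1+qf}}\;\kappa^f\,e^{m\psi(\alpha)/2},$$
where
$$\psi(\alpha)=\alpha\log\alpha+4q\alpha\log2-2q(1+\alpha)\log(1+\alpha).$$
We have $\psi(0)=\psi(1)=0$. Since $\rho_m=\lambda/N_n$, (4.2) gives $\Phi(m)\asymp n^{3/2}$. So $\kappa^m$ lies between constant multiples of $n$ and $n^{3/2}$. In particular $\kappa\ge1$ and $\kappa\to1$. This proves (4.6) and, by (4.7), the first bound in (4.5).

As $f/(1+qf)$ and $\kappa^f$ are nondecreasing in $f$, we also get $\Phi(f)\le C\Phi(m)e^{m\psi(\alpha)/2}$. Because $q\le1$,
$$\psi''(\alpha)=\frac1\alpha-\frac{2q}{1+\alpha}\ge0\quad\text{on }(0,1],\qquad\psi(\tfrac12)\le\tfrac32\log2-3\log\tfrac32<-\tfrac16 .$$
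By convexity, $\psi(\alpha)\le-\frac13\min(\alpha,1-\alpha)$. The second bound in (4.5) follows. ∎

Let $\xi_1,\xi_2,\dots$ be i.i.d., where $\xi_i^\beta$ has the Gamma$(q)$ law if $\beta<\infty$, and $\xi_i$ is uniform on $[0,1]$ if $\beta=\infty$. In both cases a direct computation gives
$$\frac{\mathbb E\,\|(\xi_1,\dots,\xi_r)\|_\beta^r}{(qr)!}=\frac12\binom{2qr}{qr}.\tag{4.8}$$

**Lemma 4.3 (One light sphere).** *We have $\mathbb P(S\text{ is light})\sim\lambda/N_n$. Given that $S$ is light, its weights can be coupled to agree w.h.p. with $Z\xi_1,\dots,Z\xi_m$, where $Z$ is a random variable such that*
$$n\,(Z\cdot q!)^2\to e^{1-2q}/\gamma\quad\text{in probability}.$$
*In particular, w.h.p. all these weights are at most $\tau/4$.*

*Proof.* For $\beta=\infty$ take $Z=z$. For $\beta<\infty$ take $Z=z\,(E+\sum_{i\le m}\xi_i^\beta)^{-q}$, where $E$ is an independent standard exponential variable. The vector $((Z\xi_i/z)^\beta)_{i\le m}$ then has the Dirichlet density, proportional to $\prod_i x_i^{q-1}$ on $\{\sum_ix_i\le1\}$. In both cases, therefore, $(Z\xi_i)_{i\le m}$ is uniform on $\{x\in[0,\infty)^m:\|x\|_\beta\le z\}$.

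The limit of $Z$ follows from (4.6) and the law of large numbers. Since $\max_{i\le m}\xi_i=O(\log n)$ w.h.p., the uniform point lies w.h.p. in $[0,\tau/4]^m\subset[0,1]^m$. This gives all the assertions. ∎

### 4.3. The Poisson approximation

Let $\mathcal W$ be the set of spheres that are tame, light and locally optimal, and let $W=|\mathcal W|$. By Lemma 4.1, the expected number of light spheres that are not tame is $o(1)$. Hence, w.h.p.,
$$\text{either } M_n(\beta)>z\text{ and }W=0,\quad\text{or } S_n(\beta)\in\mathcal W.\tag{4.9}$$

We now plant a light sphere. Let $X$ be a uniformly chosen tame sphere, carrying weights drawn from their conditional law given that it is light. Its cost $\|X\|$ in these weights is independent of the choice of sphere. Let $\pi$ be a uniform permutation of $[n]$, and take $X$, $\pi$ and $U=(U_\sigma)$ independent. Put $\mathbf S=\pi(X)$, and let $U^*$ be obtained from $U$ by overwriting the weights on $\mathbf S$ with the planted ones.

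Write $\mathcal W^*$ for the set $\mathcal W$ computed from $U^*$, and $L$ for the event that $\mathbf S$ is locally optimal for $U^*$. Given $\mathbf S=S$, the weights $U^*$ have the law of $U$ conditioned on $S$ being light. So, for every bounded function $G$,
$$\mathbb E\sum_{S\in\mathcal W}G(S,U)=\lambda_n\,\mathbb E\big[\mathbf 1_L\,G(\mathbf S,U^*)\big],\tag{4.10}$$
where $\lambda_n$ is the expected number of tame light spheres. By Lemmas 4.1 and 4.3, $\lambda_n\to\lambda$.

**Proposition 4.4 (Local optimality).** *$\mathbb P(L\mid U,X)\to\theta$ in probability.*

**Proposition 4.5 (Planting adds one sphere).** *W.h.p., no member of $\mathcal W$ shares a face with $\mathbf S$, and either $L$ fails or $\mathcal W^*=\mathcal W\cup\{\mathbf S\}$.*

We use the Stein–Chen method in the following two forms.

**Theorem 4.6 (Stein–Chen; [4, Lemma 1.1.1 and Theorem 1.A]).**

*(a) For $\mu>0$ and any integrable random variable $W$ with values in $\{0,1,2,\dots\}$,*
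$$d_{\rm TV}(W,\operatorname{Poi}(\mu))\le\sup_{|g|\le1}\big|\mathbb E[\mu g(W+1)-Wg(W)]\big| .$$

*(b) Let $J_i$ be finitely many indicators with means $p_i$, where $J_i$ is a function of $(U_\sigma)_{\sigma\in F_i}$. Then*
$$d_{\rm TV}\Big(\sum_iJ_i,\operatorname{Poi}\big(\textstyle\sum_ip_i\big)\Big)\le\sum_ip_i^2+\sum_{i\ne i':\,F_i\cap F_{i'}\ne\emptyset}\big(p_ip_{i'}+\mathbb E[J_iJ_{i'}]\big).$$

We first derive the main results from the two propositions.

*Proof of Theorem 2.3.* (a) Apply (4.10), then Proposition 4.5, then Proposition 4.4, noting that $W$ is a function of $U$. Uniformly over $|g|\le1$,
$$\mathbb E[Wg(W)]=\lambda_n\mathbb E[\mathbf 1_L\,g(|\mathcal W^*|)]=\lambda\,\mathbb E[\mathbf 1_L\,g(W+1)]+o(1)=\theta\lambda\,\mathbb E[g(W+1)]+o(1).$$
By Theorem 4.6(a), $W$ converges in distribution to $\operatorname{Poi}(\theta\lambda)$. By (4.9),
$$\mathbb P\big(N_n\operatorname{vol}_m(M_n(\beta))>\lambda\big)=\mathbb P(W=0)+o(1)\to e^{-\theta\lambda}.$$
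Since $\lambda>0$ is arbitrary, this is (a).

(b) Both laws are invariant under relabelling, so it suffices to compare them on sets $\mathcal A$ of spheres that are invariant too. On $\{W\ge1\}$, let $\hat S$ be the best member of $\mathcal W$. Let $B$ be the event that $\|X\|$ is smaller than the cost, for $U$, of every member of $\mathcal W$. The same three steps give, uniformly in $\mathcal A$,
$$\mathbb P(W\ge1,\hat S\in\mathcal A)=\lambda\,\mathbb P(L\cap B\cap\{X\in\mathcal A\})+o(1)=\theta\lambda\,\mathbb P(B)\,\mathbb P(X\in\mathcal A)+o(1),$$
because $B$ depends only on $U$ and $\|X\|$. Taking for $\mathcal A$ the set of all spheres shows that $\theta\lambda\,\mathbb P(B)\to1-e^{-\theta\lambda}$.

By (4.9), $\hat S$ exists and equals $S_n(\beta)$ with probability $1-e^{-\theta\lambda}+o(1)$. By Lemma 4.1, the sphere $X$ is asymptotically uniform. So the limit superior of the total variation distance is at most $2e^{-\theta\lambda}$. Now let $\lambda\to\infty$. ∎

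*Proof of Theorems 2.1 and 2.2.* For $\beta=1$, (4.2) and Stirling's formula give
$$N_n\operatorname{vol}_m(x)=\frac{N_nx^m}{m!}\sim\frac{1}{128\sqrt{3\pi}\,n^{3/2}}\Big(\frac{e\gamma x^2}{4(n-2)}\Big)^{n-2}.$$
When $\sqrt{e\gamma n}\,x=2n+\frac32\log n+t$, this tends to $e^{t+2}/(128\sqrt{3\pi})$. For $\beta=\infty$ and $p$ as in Theorem 2.2, (4.2) gives $N_n\operatorname{vol}_m(p)=N_np^m\to e^{t-2}/(64\sqrt3)$. Both theorems now follow from Theorem 2.3(a). ∎

### 4.4. Local optimality of the planted sphere

*Proof of Proposition 4.4.* By Lemma 4.3 we may assume that all weights of $X$ are at most $\tau/4$. The old faces of any move then have cost $\|O\|\le\tau$. The new faces lie outside $\mathbf S$ and carry their weights from $U$. So, given $X$ and $\pi$, a move is improving with probability $\operatorname{vol}_{|O|}(\|O\|)$. Let $\Lambda(X)$ be the sum of these probabilities over all moves. It does not depend on $\pi$.

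*The mean.* In the coupling of Lemma 4.3, a move with $r$ old faces contributes
$$(Z\cdot q!)^r\,\|(\xi_\sigma)_{\sigma\in O}\|_\beta^r/(qr)!$$
to $\Lambda(X)$. A given face is an old face of at most three flips and of $O(n)$ relocations. So, given the sphere, the sum of $\|(\xi_\sigma)_{\sigma\in O}\|_\beta^r$ has variance $O(n)$ over the flips and $O(n^3)$ over the relocations. Chebyshev's inequality, (4.8) and Lemma 4.1 give, in probability,
$$\Lambda(X)\to\frac94\cdot\frac12\binom{4q}{2q}\frac{e^{1-2q}}\gamma+\frac4\gamma\cdot\frac12\binom{8q}{4q}\Big(\frac{e^{1-2q}}\gamma\Big)^2=-\log\theta.$$

*One labelling.* Given $X$ and $\pi$, apply Theorem 4.6(b) to the indicators that the moves are improving. An improving move has all its new weights at most $\tau$. The error is therefore at most
$$\sum_F\tau^{2|F|}+2\sum_{F\cap F'\neq\emptyset}\tau^{|F\cup F'|},\tag{4.11}$$
where the sums run over the new sets of moves and of pairs of distinct moves. The first sum tends to 0, since
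$$\sum_F\tau^{|F|}=O(n\tau^2+n^2\tau^4)=n^{o(1)}.\tag{4.12}$$

For the second sum, note that a new face of a flip contains exactly two edges of the sphere, while a new face of a relocation contains one or three. So a flip and a relocation never share a new face.

A triple is a new face of at most two flips. Hence there are $O(n)$ intersecting pairs of flips, each with $|F\cup F'|\ge3$.

Any new face of a relocation determines the vertex that is moved. Two relocations of the same vertex have $|F\cup F'|=6$ if their target faces share an edge, and $|F\cup F'|=7$ otherwise. There are $O(n^2)$ and $O(n^3)$ such pairs, respectively.

The second sum is thus $O(n\tau^3+n^2\tau^6+n^3\tau^7)=o(1)$. It follows that $\mathbb P(L\mid X)=e^{-\Lambda(X)}+o(1)$, and so $\mathbb P(L)\to\theta$.

*Two labellings.* Let $\pi'$ be an independent copy of $\pi$, and let $L'$ be the event $L$ defined with $\pi'$ and the same $U$ and $X$. Apply Theorem 4.6(b) to the moves of $\pi(X)$ and $\pi'(X)$ together. The mean is now $2\Lambda(X)$, and the additional terms in (4.11) come from pairs with one move in each sphere.

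For any two moves of $X$, the probability over $\pi'$ that their relabelled new sets intersect is $O(n^{-3})$. Also $|F\cup F'|\ge|F|+|F'|-4$. By (4.12), the expected sum of the additional terms is at most $n^{-3+o(1)}\tau^{-4}=o(1)$. Hence $\mathbb P(L\cap L')\to\theta^2$.

The first two moments of $\mathbb P(L\mid U,X)$ are $\mathbb P(L)$ and $\mathbb P(L\cap L')$. They tend to $\theta$ and $\theta^2$, which proves the proposition. ∎

### 4.5. Overlapping spheres

Call two spheres $S,S'$ *linked* if there are sets $O\subseteq S\setminus S'$ and $F\subseteq S'\setminus S$ such that replacing $O$ by $F$ is a move of $S$, and replacing $F$ by $O$ is a move of $S'$. Almost surely one of these two moves is improving, so linked spheres are not both locally optimal. The next result shows that all other overlaps are negligible.

**Proposition 4.7 (Overlap estimate).** *Uniformly over tame spheres $S$,*
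$$\sum_{S'}\rho_{|S'\setminus S|}\to0,$$
*where the sum runs over the tame spheres $S'\ne S$ that share a face with $S$ and are not linked to $S$.*

We need some terminology. The *pieces* of a set of faces are its components when two faces are joined if they share an edge. Its *clusters* are its components when two faces are joined if they share a vertex. Its *boundary* is the graph formed by the edges that lie in exactly one of its faces. For a subset of a sphere, all degrees in the boundary are even.

Let $I$ be a nonempty proper subset of a sphere $S$. We use the following parameters:

- $j=|I|$ and $f=m-j$;
- $b$ is the number of edges of the boundary $\partial I$;
- $c$ is the number of clusters of $I$;
- $h$ is the number of pieces of $S\setminus I$;
- $u$ is the number of vertices that lie in no face of $I$.

The graph $\partial I$ has at most $b$ vertices, and $I$ has at most $b/3$ pieces.

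The complex generated by $I$ has $n-u$ vertices, $(3j+b)/2$ edges and $j$ faces. Its complement in the sphere has $h$ components, so its Euler characteristic is $c-(h-1)$. Since $n=m/2+2$, this gives
$$u+c-1=f/2-d,\qquad\text{where } d=b/2-h.\tag{4.13}$$

Join a cluster of $I$ to a piece of $S\setminus I$ if they share an edge. The resulting graph is connected, so at least $c+h-1$ pairs are joined. The edges shared by such a pair form a union of components of the boundary of the piece, so there are at least three of them. Thus $c+h-1\le b/3$, that is,
$$d\ge b/6+c-1.\tag{4.14}$$

**Lemma 4.8 (Completions).** *The number $\operatorname{Ext}(I)$ of tame spheres that contain $I$ satisfies*
$$\operatorname{Ext}(I)\le(C\Delta)^b\,(f/2)!\,\gamma^{f/2}\,f^{-3/2-c-b/6}.$$

*Proof.* We first replace $I$ by a triangulation $\hat I$ of the same space, with the same boundary and only $O(b)$ vertices.

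Gluing the faces of one piece of $I$ along their common edges, and making no other identifications, gives a compact planar surface. Suppose that it has $r$ boundary circles of total length $\ell$, so that $\ell\ge3r$. Join a vertex of each circle to a vertex of the next by an arc, using $r-1$ arcs with disjoint interiors, and subdivide each arc by two new vertices. Cutting along the arcs gives a polygon with $\ell+6(r-1)\le3\ell$ sides. Inside the polygon, draw a cycle with one new vertex for each side, and join each of these vertices to the two ends of its side. Finally, join the whole cycle to one new central vertex.

This uses at most $4\ell$ new vertices. Doing it for every piece defines $\hat I$, which has at most $5b$ vertices. Its pieces and clusters correspond to those of $I$.

Now let $S'\supset I$ be a tame sphere, and put $T=(S'\setminus I)\cup\hat I$. Every new edge has a new endpoint, and the construction creates no loops or parallel edges. So $T$ is a simplicial triangulation of the 2-sphere. Its number of vertices $V$ satisfies
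$$f/2\le V\le u+5b.$$
Each maximal fan of faces of $I$ at a vertex of $\partial I$ has been replaced by at most nine faces. These vertices therefore have degree at most $9\Delta$ in $T$.

Root $T$ at a fixed flag of $\hat I$. Then $S'$ is determined by the following three data.

1. The rooted isomorphism class of $T$. By (4.1), and since $u\le f/2$, there are $t_{V-3}\le C^b\gamma^{f/2}f^{-5/2}$ choices.
2. The embedding of $\hat I$ in $T$. By rigidity, it suffices to place one flag of each piece. The piece containing the root is already placed. The first piece of each of the other $c-1$ clusters has at most $12V$ positions. The remaining pieces can be ordered so that each shares a vertex of $\partial I$ with an earlier one, and each then has at most $18\Delta$ positions.
3. The labels of the $u$ vertices outside $\hat I$, for which there are $u!$ choices.

Hence $\operatorname{Ext}(I)\le(C\Delta)^b\gamma^{f/2}f^{-5/2}\,u!\,V^{c-1}$. By (4.13),
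$$u!\,V^{c-1}\le(u+c-1)!\prod_{i=1}^{c-1}\frac{5b+i}{i}\le2^{6b}\,(f/2-d)!.$$
The function $x\mapsto\log x!$ is convex and vanishes at $0$, and $x!\ge(x/e)^x$. It follows that $(x-d)!\le x!\,(e/x)^d$ for $0\le d\le x$. Apply this with $x=f/2$, and use $d\le b/2$ together with (4.14). ∎

When two spheres differ in few faces, Lemma 4.8 is not enough. Each cluster of $S\setminus S'$ can be placed in about $n$ ways, while each new face costs a factor of about $n^{-1/2}$. We therefore need the clusters to contain more than two faces on average.

**Lemma 4.9 (Clusters of an unlinked pair).** *Let $S\ne S'$ be spheres that share a face and are not linked. If $S\setminus S'$ has $f$ faces and $a$ clusters, then $f/2-a\ge f/72$.*

*Proof.* Put $I=S\cap S'$, $R=S\setminus S'$ and $R'=S'\setminus S$. These three sets have the same boundary $\partial I$. Removing the closed faces of $R$ from $S$, or those of $R'$ from $S'$, leaves the same space, namely the union of the faces of $I$ minus $\partial I$. By Alexander duality, $R$ and $R'$ thus have the same number $a$ of clusters. Below, a cluster means any one of these $2a$ clusters.

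The boundary of a cluster is a union of components of $\partial I$. Each component of $\partial I$ lies in one cluster of $R$ and in one cluster of $R'$, and we call these two clusters *opposite*. A *singleton* is a cluster with one face. It has exactly one opposite cluster.

*Excess.* Suppose that a cluster $Q$ is opposite to $s(Q)$ singletons. These singletons are vertex-disjoint, and none of them is a face of $Q$. Their $3s(Q)$ edges therefore lie in distinct faces of $Q$, so $|Q|\ge3s(Q)$. In particular, two singletons are never opposite. For every cluster $Q$ that is not a singleton, the *excess*
$$\varepsilon(Q)=|Q|-2-s(Q)$$
is nonnegative. Each singleton is counted in exactly one $s(Q)$, so the excesses add up to $2f-4a$.

Call $Q$ *irregular* if $\varepsilon(Q)\ge1$. In that case $|Q|\le\frac32(\varepsilon(Q)+2)\le\frac92\varepsilon(Q)$. The total number $J$ of faces in irregular clusters thus satisfies
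$$J\le9(f-2a).\tag{4.15}$$
A cluster of excess zero has $(|Q|,s(Q))=(3,1)$ or $(2,0)$. We bound the numbers of these two kinds in terms of $J$. By symmetry, it is enough in each case to describe a cluster $Q\subseteq R$.

*Clusters with $(|Q|,s(Q))=(3,1)$.* Let $x_1x_2x_3$ be the opposite singleton. Each face of $Q$ contains one of its edges. This triangle is a whole component of $\partial I$, so every other edge of $Q$ lies in two faces of $Q$. Hence $Q$ consists of the three faces around a vertex $v$ of degree three. We call $Q$ a *star* with centre $v$.

No face of $I$ contains $v$. So all faces of $S'$ at $v$ lie in one cluster $Q'\subseteq R'$, which is either irregular or a star with centre $v$. Suppose that it is a star, opposite to the singleton $y_1y_2y_3\in R$. This singleton is vertex-disjoint from $Q$. Moving $v$ into it is a relocation of $S$, and the reverse is a relocation of $S'$. Then $S$ and $S'$ are linked, a contradiction. So $Q'$ is irregular.

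Every centre of a star thus lies in at least three faces of irregular clusters. As each face has three vertices, there are at most $J$ stars.

*Clusters with two faces.* The boundary of such a cluster $Q$ is a 4-cycle or a pair of triangles with a common vertex. So $Q$ has one opposite cluster $Q'$, which is neither a singleton nor a star.

Suppose that $Q'$ also has two faces. It then has the same boundary as $Q$ but different faces, which forces $Q=\{vwx,vwy\}$ and $Q'=\{vxy,wxy\}$. The pair $xy$ is not an edge of $S$. Indeed, a face of $S$ containing it cannot lie in $I$, because $xy$ already lies in two faces of $R'$. It cannot lie in $R$ either, because it would belong to $Q$. Likewise, $vw$ is not an edge of $S'$. So $S$ and $S'$ are linked by a flip, a contradiction.

Hence $Q'$ is irregular. Each two-face cluster therefore uses at least four boundary edges of irregular clusters, and there are at most $J$ two-face clusters.

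Finally, every singleton is opposite to a star or to an irregular cluster, so there are at most $J+J/3$ singletons. Counting the faces of irregular clusters, stars, two-face clusters and singletons gives
$$2f\le J+3J+2J+\tfrac43J\le8J.$$
With (4.15), this yields $f\le36(f-2a)$. ∎

*Proof of Proposition 4.7.* We group the spheres $S'$ according to $I=S\cap S'$, and treat three ranges of $f=m-|I|$.

*Small overlaps: $m/2\le f<m$.* Lemma 4.8 and (4.5) give
$$\operatorname{Ext}(I)\,\rho_f\le(C\Delta)^b\,n^{-c-b/6}\,e^{-j/6}.$$
We claim that the number of sets $I\subset S$ with given $j,b,c$ is at most
$$m^c\binom{3j}b(\Delta+1)^{2b}.$$

To see this, choose a starting face in each cluster, and explore $I$ as follows. Search the piece of the current face breadth first. For each side of each face found, record whether it belongs to $\partial I$, and put newly found vertices of $\partial I$ in a queue. When the piece is exhausted, consider the first vertex in the queue. Either name an unexplored face of $I$ at this vertex and search its piece, or discard the vertex if there is no such face. When the queue is empty, pass to the next starting face.

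The records form a binary string of length $3j$ with $b$ ones. There are at most $b+b/3$ decisions at the queue, each with at most $\Delta+1$ options. Together with the starting faces, these data determine $I$, which proves the claim.

Summing over $c\le b$, and putting $\eta=C\Delta^3n^{-1/6}$, we find that this range contributes at most
$$\sum_{j\ge1}e^{-j/6}\sum_{b\ge1}\binom{3j}b\eta^b=\sum_{j\ge1}e^{-j/6}\big((1+\eta)^{3j}-1\big).$$
This tends to 0 because $\eta\to0$.

*Intermediate overlaps: $n^{9/10}\le f<m/2$.* Now Lemma 4.8 and (4.5) give
$$\operatorname{Ext}(I)\,\rho_f\le n^{3/2}e^{-f/6}\,(C\Delta f^{-1/6})^b.$$
A subset of $S$ is determined up to complementation by its boundary, so at most $2\binom{3n}b$ sets $I$ have a given $b$. The contribution of a given $f$ is therefore at most
$$2n^{3/2}\exp\big(-f/6+C\Delta\,nf^{-1/6}\big).$$
Since $\Delta\,nf^{-1/6}\le\Delta\,n^{17/20}=o(f)$, the sum over this range tends to 0.

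*Large overlaps: $1\le f<n^{9/10}$.* Here $b\le3f$, so Lemma 4.8 and the first bound in (4.5) give
$$\operatorname{Ext}(I)\,\rho_f\le(C\Delta)^{3f}(f/n)^{f/2}.$$
Each face of $S$ shares a vertex with at most $3\Delta$ others. By the standard bound on connected sets in graphs of bounded degree, at most $(3e\Delta)^k$ possible clusters of size $k$ contain a given face. The number of choices of $S\setminus I$ with $f$ faces and $a$ clusters is thus at most
$$\binom ma2^f(3e\Delta)^f\le(C\Delta)^f(n/f)^a,$$
where we used $f^a/a!\le e^f$.

By Lemma 4.9, only values of $a$ with $f/2-a\ge f/72$ occur. Since $f/n\le n^{-1/10}$, this range contributes at most
$$\sum_{f\ge1}f\,\big((C\Delta)^4n^{-1/720}\big)^f,$$
which tends to 0. ∎

### 4.6. The effect of planting

*Proof of Proposition 4.5.* We first consider spheres that overlap the planted one. By (4.4) and Lemma 4.3, given $\mathbf S=S$, a sphere $S'\ne S$ is light for $U^*$ with probability at most $(1+o(1))\rho_{|S'\setminus S|}$. By Proposition 4.7, w.h.p. every tame $S'\neq\mathbf S$ that is light for $U^*$ and shares a face with $\mathbf S$ is linked to $\mathbf S$. On $L$, such spheres are not locally optimal. So, w.h.p., either $L$ fails or $\mathbf S$ is the only member of $\mathcal W^*$ that shares a face with $\mathbf S$.

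It remains to show that w.h.p. planting disturbs no sphere that is light for $U$. We say that $S'$ is *disturbed* if it shares a face with $\mathbf S$, or if it is locally optimal for exactly one of $U$ and $U^*$.

The law of $\mathbf S$ is invariant under relabelling. Hence a given triple lies in $\mathbf S$ with probability $O(n^{-2})$. Two given triples that share an edge, or are disjoint, both lie in $\mathbf S$ with probability $O(n^{-3})$. Any two new faces of a move are of one of these two kinds.

Fix $S'$ and condition on its being light for $U$. This affects neither $\mathbf S$ nor the weights outside $S'$. The probability that $S'$ shares a face with $\mathbf S$ is $O(1/n)$. By Lemma 4.3, w.h.p. all weights on $S'$ are at most $\tau/4$.

Suppose that $S'$ has such weights, shares no face with $\mathbf S$, and is disturbed. Then some move of $S'$ is improving for exactly one of $U$ and $U^*$. Its new set $F$ must meet $\mathbf S$, and $U_\sigma\le\tau$ for all $\sigma\in F\setminus\mathbf S$. Distinguishing $|F\cap\mathbf S|=1$ from $|F\cap\mathbf S|\ge2$, we see that this has probability $O(n^{-2}\tau+n^{-3})$ for each move. There are $O(n^2)$ moves, so the conditional probability that $S'$ is disturbed is $o(1)$, uniformly in $S'$.

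The expected number of spheres that are light for $U$ is at most $\lambda$, so w.h.p. none of them is disturbed. In that case no member of $\mathcal W$ shares a face with $\mathbf S$, and the members of $\mathcal W^*$ that share no face with $\mathbf S$ are exactly those of $\mathcal W$. Together with the first paragraph, this proves the proposition. ∎
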